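\documentclass[11pt]{amsart}
\usepackage[top=2.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\def\bC{\mathbb{C}}
\def\bZ{\mathbb{Z}}
\def\bQ{\mathbb{Q}}
\def\bP{\mathbb{P}}
\def\bF{\mathbb{F}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}
\def\cV{\mathcal{V}}
\def\fs{\mathfrak{s}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\MAX}{MAX}
\DeclareMathOperator{\Path}{Path}

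\title[Hypersurface singularities and the maximal geometric genus]
{Hypersurface singularities need not have \\ maximal geometric genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a normal surface singularity with rational homology sphere link, several large classes of hypersurface structures are known to maximize the geometric genus on their topological type.

We prove two theorems about this maximum: (a) hypersurfaces do not attain it in general, and they can miss it by a positive proportion; (b) the N\'emethi--Nicolaescu inequality between the geometric genus and the Casson invariant holds for all analytic structures on an integral homology sphere link whose graph becomes rational after deleting one vertex.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The topological type of a complex normal surface singularity $(X,o)$ is encoded by its link $M$, or by a good resolution graph $\Gamma$. One graph usually supports analytic structures with different geometric genera $p_g$. Since the work of Artin and Laufer on rational and minimally elliptic germs, a guiding problem has been to find classes of singularities whose $p_g$ can be computed from $\Gamma$. A closely related problem, posed in \cite{NO17,O20}, is to determine the largest value $\MAX(\Gamma)$ of $p_g$ on a fixed graph.

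Some assumption on $M$ is needed even for hypersurfaces. The germs $x^2+y^3+z^{18}=0$ and $z^2=y(x^4+y^6)$ share a link with $b_1=2$, while their geometric genera are $3$ and $2$, see \cite[2.1]{NS}. In the sequel $M$ will be a rational homology sphere.

\subsection{}
Let $\fs(\Gamma)$ be the normalized Seiberg--Witten invariant of $M$ (see \ref{ss:res}). Extending the Casson Invariant Conjecture of Neumann and Wahl \cite{NW}, N\'emethi and Nicolaescu \cite{NN} conjectured that
\begin{equation}\label{eq:NN}
p_g(X,o)\leq \fs(\Gamma),
\end{equation}
with equality for $\bQ$-Gorenstein germs. This would imply $p_g=\MAX(\Gamma)$ for every hypersurface.

Luengo, Melle and N\'emethi \cite{LMN} found superisolated hypersurface singularities which violate (\ref{eq:NN}). The maximality of hypersurfaces survived these examples. N\'emethi and Sigur\dh sson \cite{NS} proved that superisolated and Newton non-degenerate hypersurfaces attain the universal upper bound $\Path(\Gamma)$ given by path lattice cohomology. The same holds for weighted homogeneous and for Gorenstein elliptic germs, see \cite{NO17}. This leaves the following question, which is the hypersurface case of the expectation discussed in \cite[2.1]{NS}.

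\begin{question}\label{q:main}
Does every isolated hypersurface singularity in $\bC^3$ with rational homology sphere link satisfy $p_g=\MAX(\Gamma)$?
\end{question}

A positive answer would show that the link of such a germ determines its geometric genus, Milnor number and signature. The natural test case is \cite[2.4]{NS}: the germ
\begin{equation}\label{eq:NSex}
(x^3+y^2)^2+x^5y+z^{19}=0
\end{equation}
has $p_g=36$ and $\Path(\Gamma)=44$. It does not decide the question, because $\Path(\Gamma)$ can exceed $\MAX(\Gamma)$ \cite{NO17}.

\subsection{}
Our main result answers Question \ref{q:main} in the negative.

\begin{theorem}[see Theorem \ref{th:A}]\label{th:intA}
For odd $m\geq 3$ consider the hypersurface germ
$$X_m=\{\,(y^2-x^m)^3=xz^{6m+1}+x^{3m+2}\,\}\subset(\bC^3,0).$$
It is an isolated singularity with rational homology sphere link. There is a normal triple point $X'_m\subset(\bC^4,0)$ with the same resolution graph and $p_g(X'_m)>p_g(X_m)$. For $m=3$ the two genera are $141$ and $136$, and their ratio tends to $241/220$ as $m\to\infty$.
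\end{theorem}

Consequently, no topological upper bound for $p_g$ which is valid for all normal surface singularities can be sharp for all hypersurfaces with rational homology sphere link.

The second theorem goes in the opposite direction. The links of the superisolated counterexamples to (\ref{eq:NN}) have $H_1(M,\bZ)\neq0$. For integral homology spheres we prove the inequality on a large class of graphs.

\begin{theorem}[see Theorem \ref{th:B}]\label{th:intB}
Assume that $M$ is an integral homology sphere, and that for some vertex $v$ all components of $\Gamma\setminus v$ are rational graphs. Then (\ref{eq:NN}) holds for every analytic structure on $\Gamma$.
\end{theorem}

The inequality was known for almost rational graphs \cite{N05}, more generally when the higher lattice cohomology vanishes \cite{N08}, and for the graph studied in \cite{NO17}. Theorem \ref{th:intB} allows any number of nodes. It also shows that the germ (\ref{eq:NSex}) does have maximal geometric genus.

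The germs $X'_m$ are not Gorenstein, so we do not decide whether two hypersurfaces with the same rational homology sphere link have the same $p_g$. Nor do we prove (\ref{eq:NN}) for arbitrary integral homology spheres.

\subsection{}
Both proofs filter the local ring by one divisorial valuation. This turns $p_g$ into a sum of cohomology dimensions on a singular rational curve. Section 2 recalls this reduction and the topological input. In section 3 we prove two statements about polynomials in one variable, each by counting the zeros of a determinant. Theorem \ref{th:intA} is proved in section 4, and Theorem \ref{th:intB} in section 5.

\section{Invariants of a normal surface singularity}

\subsection{The resolution}\label{ss:res}
Fix a good resolution $\widetilde X\to X$ with exceptional curves $\{E_w\}_{w\in\cV}$, so that $p_g=h^1(\cO_{\widetilde X})$. The link is a rational homology sphere exactly when $\Gamma$ is a tree of rational curves. Let $L$ be the lattice of integral cycles $l=\sum l_wE_w$. Its dual $L'\subset L\otimes\bQ$ has the basis $E_w^*$ defined by $(E_w^*,E_w)=-1$ and $(E_w^*,E_u)=0$ for $u\neq w$. All coefficients of $E^*_w$ are positive, and $L'/L\cong H_1(M,\bZ)$. Graphs of smooth points are counted among the rational graphs.

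Let $K$ be the canonical cycle. With the sign conventions of \cite{NS} we set
$$\fs(\Gamma)=-\mathfrak{sw}_{\rm can}(M)-(K^2+|\cV|)/8.$$
For an integral homology sphere, $\mathfrak{sw}_{\rm can}(M)$ is the Casson invariant $\lambda(M)$.

\subsection{Partial resolutions with one exceptional curve}\label{ss:one} (Cf. \cite{O08}.)
Let $Y\to X$ be a proper modification which is an isomorphism over $X\setminus\{o\}$ and has an irreducible exceptional curve $C$. Assume that $Y$ is normal, with only rational singularities. Set
$$\cF_j=\cO_Y(-jC)/\cO_Y(-(j+1)C)\qquad (j\geq0).$$
If $C$ is Cartier, then $\cF_j=\cL^j$, where $\cL=\cO_C(-C)$.

\begin{lemma}\label{lem:pg}
One has $p_g=h^1(\cO_Y)\leq\sum_{j\geq0}h^1(\cF_j)$. Equality holds if all the maps $H^0(\cO_Y(-jC))\to H^0(\cF_j)$ are onto.
\end{lemma}

\begin{proof}
The first equality follows from the Leray spectral sequence. Rational singularities are $\bQ$-factorial, so a multiple of $-C$ is a relatively ample Cartier divisor. Hence $H^1(\cO_Y(-jC))=0$ for $j$ large and divisible. Now use the cohomology sequences associated with the quotients $\cF_j$.
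\end{proof}

\subsection{The topological Poincar\'e series}
This subsection is needed only in section 5. Let $\delta_w$ be the valency of $w$, and expand
$$Z_\Gamma(\mathbf t)=\prod_{w\in\cV}(1-\mathbf t^{E_w^*})^{\delta_w-2}=\sum_{l'\in L'}z_\Gamma(l')\,\mathbf t^{l'}.$$
For a fixed vertex $v$ and $j\in\bZ$, let $z_j$ be the sum of the $z_\Gamma(l)$ over all $l\in L$ with $l_v=j$. This sum is finite, and $z_j=0$ for $j<0$.

The next statement combines the surgery formula of Braun and N\'emethi with the vanishing of $\fs$ on rational graphs.

\begin{theorem}[\cite{BN,N05}]\label{th:BN}
Assume that all components of $\Gamma\setminus v$ are rational. For $N$ large and sufficiently divisible, $\sum_{j<N}z_j$ is a polynomial in $N$ with constant term $\fs(\Gamma)$.
\end{theorem}

For a rational singularity, $Z_\Gamma$ equals the equivariant Poincar\'e series of the divisorial filtration. We use this identity in the following one-variable form.

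\begin{theorem}[\cite{CDG08,N12}]\label{th:CDG}
Assume that $\Gamma$ is rational. Let $D\subset\widetilde X$ be a disc which meets $E_u$ transversally and meets no other exceptional curve. For $j\geq0$, let $I_j(a)\subset\cO_{X,o}$ consist of the functions of order $\geq j$ along $D$ and of order $\geq a$ along $E_u$. Then
$$\sum_a\dim\big(I_j(a)/I_j(a+1)\big)\,x^a=\sum_{l\in L}z_\Gamma(l-jE_u^*)\,x^{l_u}.$$
\end{theorem}

\noindent This is the component of the identity indexed by the class of $-jE_u^*$. Indeed, line bundles on $\widetilde X$ are determined by their degrees on the $E_w$ \cite{Lip}, and $D$ is numerically equivalent to $-E_u^*$.

\section{Polynomials with prescribed local behaviour}

\subsection{Polynomials in the local ring of a cusp}\label{ss:cubic}
Fix an odd integer $m\geq3$. Set
$$s=t^2+t^3,\qquad \sigma=t\sqrt{1+t},\qquad \cO_1=\bC\{\sigma^2,\sigma^{3m}\}\subset\bC\{t\}.$$
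Then $s=\sigma^2\in\cO_1$, and $A=\bC[t]\cap\cO_1$ is a $\bC[s]$-submodule of $\bC[t]$ of codimension $(3m-1)/2$.

For $i=1,2$ choose $f_i\in A$ whose degree $d_i$ is minimal subject to $d_i\equiv i \pmod 3$. Then $1,f_1,f_2$ is a $\bC[s]$-basis of $A$. Counting the degrees which do not occur in $A$ gives $(d_1-1)/3+(d_2-2)/3=(3m-1)/2$, that is,
\begin{equation}\label{eq:d1d2}
d_1+d_2=(9m+3)/2.
\end{equation}
We determine $d_2$ by a Wronskian count, in the spirit of the Pl\"ucker formula argument of \cite{EH}.

\begin{proposition}\label{prop:wr}
$d_2=3\lfloor 3m/4\rfloor+2$.
\end{proposition}

\begin{proof}
Let $f\in A$ have degree $d$ not divisible by $3$. We claim that $4d\geq 9m-1$.

Let $t_1,t_2,t_3$ be the roots of $t^2+t^3=s$, and view $\phi_k=f(t_k)$ as algebraic functions of $s$. Consider
$$\Omega=\det\begin{pmatrix}1&1&1\\ \phi_1&\phi_2&\phi_3\\ \phi_1'&\phi_2'&\phi_3'\end{pmatrix}
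=(\phi_2-\phi_1)(\phi_3-\phi_1)'-(\phi_2-\phi_1)'(\phi_3-\phi_1).$$
Its square is a rational function of $s$. The only finite branch points are $s=0$ and $s=4/27$. Both are simple, so the monodromy group is the full symmetric group.

Near infinity $\phi_k=\sum_{i\leq d}c_i\zeta^{ki}s^{i/3}$, where $\zeta$ is a primitive cube root of unity and $c_d\neq0$. Since $3\nmid d$, the quotient $(\phi_2-\phi_1)/(\phi_3-\phi_1)$ has a non-real limit. If $\Omega$ were zero, this quotient would be constant. The monodromy which exchanges $t_2$ and $t_3$ would then force the constant to be $\pm1$. Hence $\Omega\not\equiv0$.

We now estimate $\Omega^2$ at the three branch points.
\begin{itemize}
\item At $s=0$, label the roots so that $t_1,t_2$ correspond to $\sigma=\pm\sqrt s$. As $f\in\cO_1$, the functions $\phi_1$ and $\phi_2$ agree with one holomorphic function up to $O(s^{3m/2})$, while $\phi_3$ is holomorphic. So $\Omega^2$ vanishes to order at least $3m-2$.
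\item At $s=4/27$ the $\phi_k$ are power series in $(s-4/27)^{1/2}$. So $\Omega^2$ has at most a simple pole.
\item At infinity, expand the determinant in its last two rows. Terms with the same index $i$ in both rows vanish, so $\Omega=O(s^{(2d-1)/3-1})$.
\end{itemize}
There are no other poles. Therefore $3m-3\leq(4d-8)/3$, which is the claim.

By the claim and (\ref{eq:d1d2}), $(9m-1)/4\leq d_2\leq(9m+7)/4$. This interval contains exactly one integer congruent to $2$ modulo $3$. It is $9k+2$ for $m=4k+1$, and $9k+8$ for $m=4k+3$.
\end{proof}

\subsection{Twisted families of local conditions}\label{ss:theta}
Let $W\subset\bC\{t\}$ be a linear subspace which contains a power of the maximal ideal. Its {\it gaps} are the non-negative integers which are not orders of elements of $W$. If $G$ is the set of gaps and $n=|G|$, put
$$\beta(W)=\sum_{\gamma\in G}\gamma-\binom n2,\qquad V_W(x)=\sum_{a\in\bZ_{\geq0}\setminus G}x^a.$$
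Differentiating $x^{-n}\big(1+(x-1)\sum_{\gamma\in G}x^\gamma\big)$ twice at $x=1$ gives
\begin{equation}\label{eq:beta}
(1-x)V_W(x)=x^n\big(1+\beta(W)(1-x)^2+O((1-x)^3)\big).
\end{equation}

Fix $d\in\bZ$ and distinct points $p_1,\dots,p_\nu\in\bC\subset\bP^1$. At each $p_i$ fix such a subspace $W_i$ and a unit $\varepsilon_i$ of $\bC\{t-p_i\}$. For $k\in\bZ$, let $\cG_k$ be the sheaf of those sections $f$ of $\cO_{\bP^1}(d+k)$ which satisfy $\varepsilon_i^kf\in W_i$ at every $p_i$.

The determinant in the next proof is the tau function of the data $\{W_i\}$, restricted to a line. The computation of its leading term is standard in that theory \cite{SW,Wi}.

\begin{proposition}\label{prop:theta}
$\ \sum_{k\in\bZ}\min\{h^0(\cG_k),h^1(\cG_k)\}\leq\sum_i\beta(W_i)$.
\end{proposition}

\begin{proof}
Passing to the coordinate $1/(t-q)$ replaces $\varepsilon_i$ by $(t-q)\varepsilon_i$ and $W_i$ by $(t-q)^{-d}W_i$. It does not change the gaps. Taking $q$ general and rescaling the units, we may assume that $\varepsilon_i(p_i)=1$ and $c_i:=\varepsilon_i'(p_i)\neq0$ for all $i$.

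Write $t_i=t-p_i$. Let $G_i$ be the set of gaps of $W_i$, and put $n_i=|G_i|$ and $n=\sum n_i$. For $\gamma\in G_i$ choose a linear form $\ell_{i,\gamma}$ which vanishes on $W_i+t_i^{\gamma+1}\bC\{t_i\}$ and has value $1$ on $t_i^\gamma$. These $n_i$ forms cut out $W_i$. For $\kappa\in\bC$ consider the square matrix
$$T(\kappa):\bC[t]_{\leq n-1}\longrightarrow\bC^n,\qquad f\longmapsto\big(\ell_{i,\gamma}(\varepsilon_i^\kappa f)\big)_{i,\gamma}.$$

The expression $\ell_{i,\gamma}(\varepsilon_i^\kappa t_i^a)$ vanishes for $a>\gamma$. For $a\leq\gamma$ it is a polynomial in $\kappa$ with leading term $(c_i\kappa)^{\gamma-a}/(\gamma-a)!$. Factor $T(\kappa)$ through the Taylor expansions at the $p_i$ and apply the Cauchy--Binet formula. This writes $\det T(\kappa)$ as a linear combination, with constant coefficients, of the products
$$\prod_i\det\big(\ell_{i,\gamma}(\varepsilon_i^\kappa t_i^a)\big)_{\gamma\in G_i,\,a\in A_i},\qquad A_i\subset\bZ_{\geq0},\quad |A_i|=n_i.$$
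The $i$-th factor has degree at most $\sum_{\gamma\in G_i}\gamma-\sum_{a\in A_i}a$. This number is less than $\beta(W_i)$ unless $A_i=\{0,\dots,n_i-1\}$. For that set, the coefficient of $\kappa^{\beta(W_i)}$ is
$$c_i^{\beta(W_i)}\prod_{\gamma<\gamma'}(\gamma'-\gamma)\Big/\prod_\gamma\gamma!\ \neq\ 0$$
by the Vandermonde formula. The constant coefficient of the corresponding product is the determinant of Hermite interpolation, which is also non-zero. Hence $\det T(\kappa)$ has degree exactly $\sum_i\beta(W_i)$.

Let $k\in\bZ$. If $d+k\leq n-1$, then $H^0(\cG_k)\subset\ker T(k)$. If $d+k\geq n-1$, then $H^1(\cG_k)$ is a quotient of the cokernel of $T(k)$. In both cases the corank of $T(k)$, and therefore the order of $\det T$ at $k$, is at least $\min\{h^0(\cG_k),h^1(\cG_k)\}$. Summing over $k$ ends the proof.
\end{proof}

\section{First application. Hypersurfaces with non-maximal geometric genus}

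\subsection{The topological type}
Throughout this section $m\geq3$ is odd.

\begin{define}\label{def:type}
A partial resolution $(Y,C)$ as in \ref{ss:one} has {\it type $m$} if the following hold.
\begin{itemize}
\item[(a)] $C$ is a rational curve with exactly two singular points $P_1,P_2$. It is a Cartier divisor and $C^2=-3$.
\item[(b)] At $P_1$ the pair $(Y,C)$ is isomorphic to $(\{\xi^2-\eta^{3m}=\tau\eta\},\{\tau=0\})$.
\item[(c)] At $P_2$ the surface $Y$ is smooth, and $C$ is a branch with semigroup $\langle3,6m+1\rangle$.
\end{itemize}
\end{define}

A surface is smooth at the smooth points of a Cartier divisor. So the only singularity of $Y$ is the $A_1$-point $P_1$. Note also that a unit factor on the right-hand side of the equation in (b) can be absorbed into $\tau$. The arithmetic genus of $C$ is
$$g=(3m-1)/2+6m=(15m-1)/2.$$

\begin{lemma}\label{lem:graph}
All germs with a partial resolution of type $m$ have the same minimal good resolution graph. Their link is a rational homology sphere.
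\end{lemma}

\begin{proof}
Take the minimal embedded resolutions of $(Y,C)$ at $P_1$ and $P_2$. Their graphs, together with the multiplicities of the total transform $C^*$ of $C$, are determined by (b) and (c). Both graphs are trees of rational curves. As $C$ is unibranch, its strict transform $\widetilde C\cong\bP^1$ meets each tree once. Finally, $\widetilde C^2$ is determined by $(C^*,\widetilde C)=-3$.
\end{proof}

\begin{example}
For $m=3$ the graph consists of the string
$$-3,\ -2,\ -2,\ -3,\ -1,\ -76,\ -1,\ -4,\ -2,\ -2,\ -2,\ -2,\ -2$$
and two further legs: one $(-2)$-vertex attached to the first $(-1)$-vertex, and a string of two $(-2)$-vertices attached to the second. Here $|H_1(M,\bZ)|=6$.
\end{example}

\subsection{The hypersurface}

\begin{proposition}\label{prop:hyp}
The germ $X_m$ is an isolated singularity with a partial resolution of type $m$, and
$$p_g(X_m)=(5m+1)(11m+1)/4.$$
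\end{proposition}

\begin{proof}
Embed $X_m$ in $\bC^4$ using the extra coordinate $h=y^2-x^m$. Give $(x,y,z,h)$ the weights $(2,m,1,2m+1)$. The weighted blow-up of $\bC^4$ is the quotient of $(\bC^4\setminus0)\times\bC$ by $\bC^*$, where the last coordinate $\tau$ has weight $-1$. Let $Y$ be its subspace given by
\begin{equation}\label{eq:Y}
y^2-x^m=\tau h,\qquad h^3-xz^{6m+1}=\tau x^{3m+2}.
\end{equation}
Then $Y\to X_m$ is proper and is an isomorphism away from $C=\{\tau=0\}={\rm Proj}\,R$, where
$$R=\bC[x,y,z,h]/(y^2-x^m,\ h^3-xz^{6m+1}).$$

Consider first the chart $z=1$. There $C$ is the curve $y^2=h^{3m}$, with a single singular point $P_1$. Near $P_1$ the second equation of (\ref{eq:Y}) can be solved for $x$, and $x-h^3\in\tau h^2\,\bC\{\tau,h\}$. The first equation becomes $y^2-h^{3m}=\tau h\cdot(\text{unit})$. This is condition (b).

The curve $C$ has exactly one point $P_2$ with $z=0$. At this point $h=0$ and $xy\neq0$. Near it we normalize the weight one function $y/x^{(m-1)/2}$ to be $1$. The first equation reads $x^{m-1}(1-x)=\tau h$, so $x=1+O(\tau h)$. The second equation can then be solved for $\tau$. Hence $Y$ is smooth at $P_2$, and $C$ is given by $h^3=z^{6m+1}$. This is condition (c).

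In both charts $\bC^*$ acts freely. So $C$ is Cartier and $\cL=\cO_C(1)$. The section $z$ of $\cL$ vanishes only at $P_2$, to order $3$, and this gives (a). We have also seen that $Y$ is smooth along $C\setminus\{P_1\}$. Therefore $X_m$ is an isolated hypersurface singularity, and in particular it is normal.

The ring $R$ is a two-dimensional graded complete intersection with $a$-invariant
$$2m+(6m+3)-(3m+4)=5m-1.$$
Thus $H^0(\cL^j)=R_j$, and $H^1(\cL^j)$ is dual to $R_{5m-1-j}$. Every element of $R_j$ lifts to a section of $\cO_Y(-jC)$. By Lemma \ref{lem:pg}, $p_g(X_m)=\sum_{j\leq5m-1}\dim R_j$.

Now $R$ is free over $\bC[x,z]$ with basis $1,y,h,yh,h^2,yh^2$. For $N\geq 0$ there are $\lfloor(N+2)^2/4\rfloor$ monomials in $x,z$ of weight at most $N$. The first five basis elements give $N=5m-1$, $4m-1$, $3m-2$, $2m-2$, $m-3$, and the last one does not contribute. Hence
\begin{align*}
4\,p_g(X_m)&=(5m+1)^2+(16m^2+8m)+(9m^2-1)+4m^2+(m-1)^2\\
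&=(5m+1)(11m+1).\qedhere
\end{align*}
\end{proof}

\subsection{A trigonal curve with the same cusps}
Set
$$e_1=2m+1+\lfloor3m/4\rfloor,\qquad e_2=(15m+3)/2-e_1.$$
Then $e_1<e_2$ and $e_1+e_2=g+2$.

We return to the notation of \ref{ss:cubic}. At $t=\infty$ the function $1/s$ has order $3$. By Proposition \ref{prop:wr}, the function $\psi=f_2/s^{e_1}$ has order $3e_1-d_2=6m+1$ there. Hence $\cO_2=\bC\{1/s,\psi\}$ is the ring of a plane branch with semigroup $\langle3,6m+1\rangle$. It is free over $\bC\{1/s\}$ with basis $1,\psi,\psi^2$.

Let $C'$ be the projective curve with normalization $\bP^1$ which has the local ring $\cO_1$ at $P_1=\{t=0\}$, the local ring $\cO_2$ at $P_2=\{t=\infty\}$, and no other singularity. Its arithmetic genus is $g$. The function $s$ defines a finite flat map $s:C'\to\bP^1$ of degree three. Put $\cL'=s^*\cO_{\bP^1}(1)$.

\begin{lemma}\label{lem:split}
$s_*\cO_{C'}\cong\cO\oplus\cO(-e_1)\oplus\cO(-e_2)$. In particular,
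$$\sum_{j\geq0}h^1(C',\cL'^j)=\binom{e_1}2+\binom{e_2}2.$$
\end{lemma}

\begin{proof}
The trace splits off $\cO$. The rank two bundle $\mathcal E=s_*\cO_{C'}/\cO$ has degree $-g-2$ by Riemann--Roch. The polynomial $f_2$ defines a section of $\mathcal E(e_1)$. This section vanishes nowhere: over the affine line $1,f_2$ is part of a basis of $A$, and at infinity $1,\psi$ is part of a basis of $\cO_2$. We obtain an exact sequence
$$0\to\cO(-e_1)\to\mathcal E\to\cO(-e_2)\to0,$$
which splits since $H^1(\cO(e_2-e_1))=0$. The last formula follows from $\sum_{j\geq0}h^1(\cO(j-e))=\binom e2$.
\end{proof}

\subsection{The triple point}

\begin{proposition}\label{prop:triple}
There is a normal surface singularity $X'_m$ with a partial resolution of type $m$ and
$$p_g(X'_m)=\binom{e_1}2+\binom{e_2}2.$$
It has multiplicity three and embedding dimension four, and it is not Gorenstein.
\end{proposition}

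\begin{proof}
The singularities of $C'$ are planar, so $s$ is a Gorenstein triple cover. Such a cover embeds, over its base, in a $\bP^1$-bundle \cite{CE}. Thus $C'=\{\Phi=0\}$ is a trisection of a Hirzebruch surface $\bF\to\bP^1$. Let $F$ be the class of a fibre, and let $s_0\in H^0(\cO_\bF(F))$ define the fibre over $s=0$.

The irreducible trisection $C'$ is nef, and nef divisors on $\bF$ are base point free. So we can choose $\Psi\in H^0(\cO_\bF(C'))$ which vanishes neither at $P_1$ nor at $P_2$. Let $U$ be the total space of $\cO_\bF(-F)$, with tautological section $\tau$. Define
$$Y'=\{\,\Phi=\tau s_0\Psi\,\}\subset U.$$

The divisor $\{\tau=0\}$ of $Y'$ is $C'$, and $\cO_{C'}(-C')=\cL'$ has degree three. This gives condition (a) of Definition \ref{def:type}. At $P_2$ we have $s_0\Psi\neq0$, which gives (c). At $P_1$ lift $\sigma^{3m}\in\cO_1$ to a function $\xi$ on $\bF$. Since $s$ and $\sigma^{3m}$ minimally generate the maximal ideal of $\cO_1$, the pair $(s,\xi)$ is a coordinate system on $\bF$. Up to a unit, $\Phi$ equals $\xi^2-s^{3m}$. So $Y'$ is given by $\xi^2-s^{3m}=\tau s\cdot(\text{unit})$, which is (b). In particular, $Y'$ is normal near $C'$.

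Let $B$ be the blow-up of $\bC^2$ at the origin. Then $U=\bF\times_{\bP^1}B$, and we get a proper map $\rho:Y'\to\bC^2$ whose fibre over $0$ is $C'$. Near $C'$ the map $Y'\to B$ is finite of degree three. Hence the Stein factorization of $\rho$ contracts $C'$, and nothing else nearby, to a normal germ $X'_m$. This germ is a triple cover of $(\bC^2,0)$.

To compute $p_g$ we use algebraic cohomology. For a line bundle $\mathcal N$ pulled back from $\bF$ one has $H^i(U,\mathcal N)=\bigoplus_{j\geq0}H^i(\bF,\mathcal N(jF))$. Moreover, $H^1$ and $H^2$ of $\cO_\bF(jF)$ vanish for $j\geq0$. The ideal sheaf of $Y'$ is isomorphic to the pull-back of $\cO_\bF(-C')$. Therefore
$$H^1(\cO_{Y'})\cong\bigoplus_{j\geq0}H^2(\bF,\cO_\bF(jF-C'))\cong\bigoplus_{j\geq0}H^1(C',\cL'^j)$$
as modules over the coordinate ring of $\bC^2$. The right-hand side is graded and finite dimensional, so it is supported at the origin. Since $Y'$ has only an $A_1$-point near $C'$, its dimension is $p_g(X'_m)$. Now apply Lemma \ref{lem:split}.

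Suppose that $X'_m$ is Gorenstein. Then near $C'$ the canonical divisor of $Y'$ is a multiple of $C'$. By adjunction $\omega_{C'}$ is a power of $\cL'$, and comparing degrees gives $\omega_{C'}=\cL'^{\,5m-1}$. Thus $h^1(\cL'^{\,5m-1})\neq0$, that is, $e_2\geq5m+1$. This contradicts $e_2\leq(19m+6)/4$.

Finally, the local ring of $X'_m$ is free of rank three over $\cO_{\bC^2,0}$. So its multiplicity is at most three and its embedding dimension is at most four. Both bounds are attained, since otherwise $X_m'$ would be a hypersurface.
\end{proof}

\subsection{Comparison of the two structures}

\begin{theorem}\label{th:A}
The germs $X_m$ and $X'_m$ have the same resolution graph, and their link is a rational homology sphere. Moreover,
$$p_g(X'_m)-p_g(X_m)=\begin{cases}21k^2+6k&\text{if } m=4k+1,\\ 21k^2+23k+5&\text{if } m=4k+3.\end{cases}$$
This difference is positive for every odd $m\geq3$, and $p_g(X'_m)/p_g(X_m)\to241/220$.
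\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{lem:graph}. Propositions \ref{prop:hyp} and \ref{prop:triple} give the following values.
$$\begin{array}{c|c|c|c}
m&(e_1,e_2)&p_g(X'_m)&p_g(X_m)\\ \hline
4k+1&(11k+3,\ 19k+6)&241k^2+132k+18&220k^2+126k+18\\
4k+3&(11k+9,\ 19k+15)&241k^2+369k+141&220k^2+346k+136
\end{array}$$
The remaining statements can be read from the table.
\end{proof}

\begin{remark}
The exceptional curve of $X_m$ is a triple cover of the singular curve $y^2=x^m$, and its conormal bundle has only one section. On $C'$ the conormal bundle defines a pencil. The pencil is compatible with the cusp $P_1$ because it is simply, and not totally, ramified there.
\end{remark}

\section{Second application. The Casson invariant as an upper bound}

\subsection{Statement of the theorem}

\begin{theorem}\label{th:B}
Let $(X,o)$ be a normal surface singularity whose link $M$ is an integral homology sphere. Assume that some good resolution graph $\Gamma$ has a vertex $v$ such that all components of $\Gamma\setminus v$ are rational. Then
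$$p_g(X,o)\leq-\lambda(M)-(K^2+|\cV|)/8.$$
\end{theorem}

We will split the sheaves $\cF_j$ into finitely many families of the kind studied in \ref{ss:theta}. Then we will identify the resulting bound with the constant term in Theorem \ref{th:BN}.

\subsection{The local conditions}\label{ss:local}
Let $\Gamma_1,\dots,\Gamma_\nu$ be the components of $\Gamma\setminus v$, with lattices $L_i\subset L_i'$. Let $u_i\in\Gamma_i$ be the neighbour of $v$, and let $e_i^*\in L_i'$ be the dual of $E_{u_i}$ in $\Gamma_i$. Write $b=-E_v^2$. Since $L=L'$, the cycle $E_v^*$ is integral. Denote its coefficients at $v$ and $u_i$ by $r$ and $r_i$. Then
\begin{equation}\label{eq:one}
E_v^*=rE_v+\sum_i re_i^*,\qquad re_i^*\in L_i,\qquad rb-\sum_ir_i=1.
\end{equation}

Let $Y$ be obtained from $\widetilde X$ by contracting each $\Gamma_i$ to a point $P_i$, and let $C$ be the image of $E_v$. The map $E_v\to C$ is a homeomorphism. Choose an affine coordinate $t$ on $E_v$ in which the points $p_i=E_v\cap E_{u_i}$ are finite, and identify $\cO_{E_v}(-E_v)$ with $\cO_{\bP^1}(b)$.

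For $j\geq0$, restriction to $E_v$ embeds $\cF_j$ in $\cO_{\bP^1}(jb)$. This embedding is an isomorphism away from the $p_i$. Let $W_{i,j}\subset\bC\{t-p_i\}$ be the image of the stalk at $P_i$. It is a non-zero $\cO_{C,P_i}$-module, so it contains a power of the maximal ideal.

The bundle $\cO_{\widetilde X}(-E_v^*)$ has degree zero on all curves of $\Gamma_i$. By rationality it is trivial near them \cite{Lip}. A generator is a local equation of $rC$ at $P_i$, and its image in $W_{i,r}$ has order $r_i$. Multiplication by this image maps $W_{i,j}$ onto $W_{i,j+r}$.

Now fix $0\leq j<r$. Divide the sections of $\cF_{j+kr}$ by $\prod_i(t-p_i)^{kr_i}$ and use (\ref{eq:one}). We obtain
\begin{equation}\label{eq:FG}
\cF_{j+kr}\cong\cG_k\qquad(k\geq0),
\end{equation}
where $\{\cG_k\}$ is the family of \ref{ss:theta} with $d=jb$, $W_i=W_{i,j}$ and suitable units $\varepsilon_i$.

\subsection{The gaps and the topological series}
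Define $q_i:L_i'\to\bZ$ and, for all $j\in\bZ$, a Laurent series $V_{i,j}$ by
$$(1-\mathbf t^{e_i^*})Z_{\Gamma_i}(\mathbf t)=\sum_{l'}q_i(l')\,\mathbf t^{l'},\qquad
V_{i,j}(x)=\sum_{l\in L_i}q_i(l-je_i^*)\,x^{l_{u_i}}.$$
The first series is the product defining $Z_{\Gamma_i}$, with the valencies taken in $\Gamma$. By (\ref{eq:one}), $V_{i,j+r}=x^{r_i}V_{i,j}$.

Consider a cycle $l=jE_v+\sum l_i$ with $l_i\in L_i$. Its $E_w^*$-coordinate is $-(l,E_w)$. For $w\in\Gamma_i$ this equals $-(l_i-je_i^*,E_w)$, and for $w=v$ it equals $jb-\sum_i(l_i)_{u_i}$. Hence
\begin{equation}\label{eq:zj}
z_j=\text{the coefficient of $x^{jb}$ in }\ (1-x)^{\nu-2}\prod_iV_{i,j}(x).
\end{equation}

The next lemma passes from a divisorial valuation to a curve valuation by repeated blowing up, as in \cite{CDG05}.

\begin{lemma}\label{lem:gaps}
$V_{i,j}=V_{W_{i,j}}$ for every $j\geq0$.
\end{lemma}

\begin{proof}
Let $\pi$ be the blow-up of $p_i$. Its exceptional curve $E_{\rm new}$ becomes the neighbour of $v$ in $\Gamma_i$. It has valency two in the new graph $\Gamma$, and the other valencies do not change. So the new $q_i$ is supported on the pull-backs $\pi^*l'$, where it takes the values $q_i(l')$. The new $e_i^*$ is $\pi^*e_i^*+E_{\rm new}$. It follows that $V_{i,j}$ is multiplied by $x^j$.

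Repeat this $N$ times along $E_v$. Let $I_j$ be the stalk of $\cO_Y(-jC)$ at $P_i$. Filter it by the order along the last exceptional curve, and let $Q_j(x)$ be the Poincar\'e series of this filtration. Theorem \ref{th:CDG}, applied to the enlarged $\Gamma_i$ and a disc in $E_v$, gives
$$x^{Nj}V_{i,j}(x)=Q_j(x)-Q_{j+1}(x).$$

Take coordinates $(t_i,\tau)$ centred at $p_i$ with $E_v=\{\tau=0\}$. The last exceptional curve defines the monomial valuation with weights $(1,N)$. Let $f=\sum_{k\geq j}f_k(t_i)\tau^k\in I_j$ and $0\leq a\leq N$. Then $f$ has value at least $Nj+a$ if and only if $\ord f_j\geq a$. Therefore, modulo $x^{Nj+N}$, we have $Q_j\equiv x^{Nj}V_{W_{i,j}}$ and $Q_{j+1}\equiv0$. Since $N$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{th:B}}
Fix $0\leq j<r$. Let $n$ be the total number of gaps of the spaces $W_{i,j}$, and set $\beta=\sum_i\beta(W_{i,j})$. For $k\in\bZ$ put $\chi_k=jb+k+1-n$ and $\chi_k^+=\max\{0,\chi_k\}$. For $k\geq0$ we have $\chi_k=\chi(\cF_{j+kr})$. By (\ref{eq:FG}) and Proposition \ref{prop:theta},
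\begin{equation}\label{eq:an}
\sum_{k\geq0}h^1(\cF_{j+kr})\leq\beta+\sum_{k\geq0}(\chi_k^+-\chi_k).
\end{equation}

On the other hand, (\ref{eq:one}), (\ref{eq:zj}), the relation $V_{i,j+r}=x^{r_i}V_{i,j}$ and Lemma \ref{lem:gaps} give
$$\sum_{k\in\bZ}(z_{j+kr}-\chi_k^+)\,x^{jb+k}=\frac{\prod_i\big((1-x)V_{W_{i,j}}(x)\big)-x^n}{(1-x)^2}.$$
By (\ref{eq:beta}), the right-hand side is a polynomial whose value at $x=1$ is $\beta$. For $k<0$ we have $z_{j+kr}=0$, so these terms are non-positive. Hence $\beta\leq\sum_{k\geq0}(z_{j+kr}-\chi_k^+)$.

Insert this in (\ref{eq:an}) and sum over $0\leq j<r$. By Lemma \ref{lem:pg},
\begin{equation}\label{eq:fin}
p_g\leq\sum_{j\geq0}\big(z_j-\chi(\cF_j)\big),
\end{equation}
and only finitely many terms of this sum are non-zero. Since $\chi(\cF_{j+kr})$ is an affine function of $k$, the sum $\sum_{0\leq j<kr}\chi(\cF_j)$ is a polynomial in $k$ with zero constant term. So the right-hand side of (\ref{eq:fin}) is the constant term of the polynomial which equals $\sum_{j<kr}z_j$ for $k\gg0$. By Theorem \ref{th:BN} it is $\fs(\Gamma)$. \qed

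\subsection{The value of the maximum}
For integral homology sphere links, the equality $p_g=\fs(\Gamma)$ is known for suspensions $f(x,y)+z^n=0$ \cite{NW} and for singularities of splice type \cite{NO09}. Together with Theorem \ref{th:B} this gives the following.

\begin{corollary}
Let $\Gamma$ be as in Theorem \ref{th:B}. If $\Gamma$ supports a suspension or a singularity of splice type, then $\MAX(\Gamma)=-\lambda(M)-(K^2+|\cV|)/8$.
\end{corollary}

\begin{example}
The graph of the germ (\ref{eq:NSex}) is displayed in \cite[2.4]{NS}. Deleting its $(-19)$-vertex leaves two strings, and these are rational. Hence $\MAX(\Gamma)=36$, although $\Path(\Gamma)=44$.
\end{example}

\begin{example}
Let $M$ be the $(-1)$-surgery on a connected sum of $\nu$ algebraic knots. Equivalently, the minimal resolution has a single exceptional curve, which is rational and cuspidal and has self-intersection $-1$. Let $G_i$ be the set of gaps of the semigroup of the $i$-th cusp. Here $r=1$, and $W_{i,0}$ is the local ring of that cusp. So (\ref{eq:an}) gives
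$$p_g\leq\sum_i\sum_{\gamma\in G_i}\gamma+\sum_{i<k}|G_i|\,|G_k|.$$
For $\nu$ ordinary cusps this reads $p_g\leq\nu(\nu+1)/2$. The case $\nu=2$ is the bound $p_g\leq3$ of N\'emethi and Okuma \cite{NO17}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BN} G. Braun and A. N\'emethi, Surgery formula for Seiberg--Witten invariants of negative definite plumbed 3-manifolds, {\it J. Reine Angew. Math.} {\bf 638} (2010), 189--208.

\bibitem{CDG05} A. Campillo, F. Delgado and S. M. Gusein-Zade, Poincar\'e series of curves on rational surface singularities, {\it Comment. Math. Helv.} {\bf 80} (2005), 95--102.

\bibitem{CDG08} A. Campillo, F. Delgado and S. M. Gusein-Zade, Universal abelian covers of rational surface singularities and multi-index filtrations, {\it Funct. Anal. Appl.} {\bf 42} (2008), 83--88.

\bibitem{CE} G. Casnati and T. Ekedahl, Covers of algebraic varieties I. A general structure theorem, covers of degree 3, 4 and Enriques surfaces, {\it J. Algebraic Geom.} {\bf 5} (1996), 439--460.

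\bibitem{EH} D. Eisenbud and J. Harris, Divisors on general curves and cuspidal rational curves, {\it Invent. Math.} {\bf 74} (1983), 371--418.

\bibitem{Lip} J. Lipman, Rational singularities, with applications to algebraic surfaces and unique factorization, {\it Publ. Math. IH\'ES} {\bf 36} (1969), 195--279.

\bibitem{LMN} I. Luengo-Velasco, A. Melle-Hern\'andez and A. N\'emethi, Links and analytic invariants of superisolated singularities, {\it J. Algebraic Geom.} {\bf 14} (2005), 543--565.

\bibitem{N05} A. N\'emethi, On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds, {\it Geom. Topol.} {\bf 9} (2005), 991--1042.

\bibitem{N08} A. N\'emethi, Lattice cohomology of normal surface singularities, {\it Publ. Res. Inst. Math. Sci.} {\bf 44} (2008), 507--543.

\bibitem{N12} A. N\'emethi, The cohomology of line bundles of splice-quotient singularities, {\it Adv. Math.} {\bf 229} (2012), 2503--2524.

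\bibitem{NN} A. N\'emethi and L. I. Nicolaescu, Seiberg--Witten invariants and surface singularities, {\it Geom. Topol.} {\bf 6} (2002), 269--328.

\bibitem{NO09} A. N\'emethi and T. Okuma, On the Casson invariant conjecture of Neumann--Wahl, {\it J. Algebraic Geom.} {\bf 18} (2009), 135--149.

\bibitem{NO17} A. N\'emethi and T. Okuma, Analytic singularities supported by a specific integral homology sphere link, {\it Methods Appl. Anal.} {\bf 24} (2017), 303--320; arXiv:1711.03384.

\bibitem{NS} A. N\'emethi and B. Sigur\dh sson, The geometric genus of hypersurface singularities, {\it J. Eur. Math. Soc.} {\bf 18} (2016), 825--851; arXiv:1310.1268.

\bibitem{NW} W. D. Neumann and J. Wahl, Casson invariant of links of singularities, {\it Comment. Math. Helv.} {\bf 65} (1990), 58--78.

\bibitem{O08} T. Okuma, The geometric genus of splice-quotient singularities, {\it Trans. Amer. Math. Soc.} {\bf 360} (2008), 6643--6659.

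\bibitem{O20} T. Okuma, Weighted homogeneous surface singularities homeomorphic to Brieskorn complete intersections, arXiv:2010.08940.

\bibitem{SW} G. Segal and G. Wilson, Loop groups and equations of KdV type, {\it Publ. Math. IH\'ES} {\bf 61} (1985), 5--65.

\bibitem{Wi} G. Wilson, Collisions of Calogero--Moser particles and an adelic Grassmannian, {\it Invent. Math.} {\bf 133} (1998), 1--41.

\end{thebibliography}

\end{document}
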